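# Irreducible frieze patterns over commutative rings: a dichotomy and a sharp length bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let ℓ(R) be the supremum of the lengths of the irreducible λ-quiddity cycles, in the sense of Cuntz, over a commutative ring R. We prove that ℓ(R) is 4 or ∞ for every infinite ring. We characterize the rings with ℓ(R) = 4 and list their irreducible cycles. For every finite ring we prove ℓ(R) ≥ |R|/2 + 2, and ℓ(R) ≥ |R| + 2 in characteristic 2. Both bounds are attained by infinitely many rings.

## 1. Introduction

Rings are commutative with 1 ≠ 0. Put

$$\eta(c)=\begin{pmatrix}c&-1\\1&0\end{pmatrix}.$$

A *cycle* (λ-quiddity cycle) of length m over R is a sequence $(c_1,\dots,c_m)\in R^m$ with $\eta(c_1)\cdots\eta(c_m)=\pm\mathrm{Id}$. The $c_i$ are its *terms*. Cuntz [C] introduced the sum

$$(a_1,\dots,a_k)\oplus(b_1,\dots,b_l)=(a_1+b_l,a_2,\dots,a_{k-1},a_k+b_1,b_2,\dots,b_{l-1}).$$

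A cycle of length at least 3 is *irreducible* if it is not, up to rotation and reversal, a sum of two cycles of length at least 3. Over a ring, a cycle is irreducible if and only if its frieze pattern has no entry ±1 off the border [C, Lemma 2.13]. Irreducible cycles are the building blocks of Cuntz's model for tame friezes, and he asked for their classification.

Every ring has the *standard* irreducible cycles

$$(1,1,1),\quad(-1,-1,-1),\quad(a,0,-a,0),\quad(0,a,0,-a)\qquad(a\ne\pm1).$$

Thus ℓ(R) ≥ 4. Write ω(R) = 1 if 2 = 0 in R, and ω(R) = 2 otherwise.

### Previous results

Infinite rings have been treated family by family.

- Over ℤ all irreducible cycles are standard (Cuntz–Holm [CH], see [C, Theorem 3.2]). On the other hand ℓ(ℤ[i]) = ∞ [C, Proposition 3.3].
- Mabilat proved ℓ(ℤ[α]) = 4 for transcendental α [M1], and ℓ = ∞ for products with two factors of characteristic 0 [M2].
- The most recent results are stated in [M5], with proofs in a companion article. There ℓ = 4 for polynomial rings over $\mathbb F_2$, $\mathbb F_3$, ℤ and ℤ[√−k] with k ≥ 4. Also ℓ = ∞ for infinite fields, power series rings, ℤ[a/b] ≠ ℤ and ℤ[√−2], and for A[X] when A has a nonzero nilpotent, a nontrivial idempotent or a unit other than ±1.

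For finite rings, Mabilat [M3] proved

$$\max(4,\operatorname{char}R)\le \ell(R)\le \frac{|SL_2(R)|}{\omega(R)\,|R|}+2 .$$

This gives $4\le\ell(\mathbb F_2^{\,n})\le3^n+2$, and [M3] asks whether ℓ = ∞ for an infinite power of $\mathbb F_2$. For fields, [M4] gives $\ell(\mathbb F_q)\ge 3(q-1)/\omega(\mathbb F_q)$.

### New results

Call R *elementary* if every cycle over R has a term in {0, 1, −1}. Proposition 2 shows that these are exactly the domains with $R^\times=\{\pm1\}$ whose elementary matrices satisfy only the obvious relations.

**Theorem A.** *For an infinite ring R, exactly one of the following holds.*

*(a) R is elementary. Its irreducible cycles are the standard ones.*

*(b) R has characteristic 4, 2R = {0, 2}, and R/2R is elementary. Its irreducible cycles are the standard ones together with (2,b,2,b) and (b,2,b,2) for b ≠ ±1.*

*(c) R has irreducible cycles of arbitrarily large length.*

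*In particular ℓ(R) ∈ {4, ∞}.*

So a single irreducible cycle of length at least 5 over an infinite ring forces arbitrarily long ones. Case (b) occurs, for example, for (ℤ/4)[X]/(2X).

**Theorem B.** *Every finite ring satisfies*

$$\ell(R)\ge \frac{|R|}{\omega(R)}+2 .$$

*Equality holds for $\mathbb F_2^{\,n}$ (n ≥ 1) and for $\mathbb Z/4\times\mathbb F_2^{\,n}$ (n ≥ 0).*

In particular $\ell(\mathbb F_2^{\,n})=2^n+2$, and Theorem A answers the question from [M3] affirmatively. For large fields and large rings ℤ/N the earlier lower bounds remain stronger. The earlier general bound, however, does not grow with |R|.

**Corollary C.**

1. *An arbitrary ring has ℓ(R) = 4 if and only if it is of type (a) or (b). The finite ones are $\mathbb F_2$, $\mathbb F_3$ and ℤ/4. For every B, only finitely many rings, up to isomorphism, have 4 < ℓ(R) ≤ B.*
2. *A ring of algebraic numbers has ℓ < ∞ if and only if it is ℤ or an imaginary quadratic order of discriminant less than −12.*
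3. *For any ring A, ℓ(A[X]) < ∞ if and only if A is elementary.*
4. *For α ∈ ℂ, ℓ(ℤ[α]) < ∞ if and only if α is transcendental, or α ∈ ℤ, or α is an imaginary quadratic integer with |Im α| > √3.*

We also lower the exponent in the upper bound for finite fields from 2 to 3/2.

**Proposition D.** $\ell(\mathbb F_q)\le (q^{3/2}+2q)/\omega(\mathbb F_q)$.

## 2. Polygons and elementary rings

We use the known description of friezes by closed paths in Farey graphs; see [SSZ].

For $v,w\in R^2$ write $[v,w]=\det(v,w)$. Call v and w *adjacent* if $[v,w]=\pm1$. An *m-gon* (m ≥ 3) is a family $(v_i)_{i\in\mathbb Z/m}$ in which consecutive vectors are adjacent. It is *chordless* if no other pair is adjacent. These notions are invariant under $SL_2(R)$ and under changing the signs of vectors.

Given $c_1,c_2,\dots$, define

$$v_0=(1,0),\qquad v_1=(0,1),\qquad v_{i+1}=c_iv_i-v_{i-1}.\tag{1}$$

With vectors as columns, $(v_{i+1},-v_i)=(v_i,-v_{i-1})\,\eta(c_i)$. Hence, for i < j,

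$$[v_i,v_j]=K(c_{i+1},\dots,c_{j-1}):=\big(\eta(c_{i+1})\cdots\eta(c_{j-1})\big)_{1,1}.\tag{2}$$

This polynomial is $c_{i+1}\cdots c_{j-1}$ plus terms of lower degree. It equals 1 when j = i+1.

The sequence $(c_1,\dots,c_m)$ is a cycle exactly when $(v_m,v_{m+1})=\pm(v_0,v_1)$, and its frieze entries are then given by (2). Conversely, extend an m-gon periodically and change signs so that all $[v_i,v_{i+1}]=1$. Then $c_i=[v_{i-1},v_{i+1}]$ defines a cycle of length m. We call these elements, up to sign, the *terms* of the polygon. By Cuntz's criterion, **a cycle is irreducible if and only if its polygon is chordless.**

We record five simple facts.

**(F1)** There is no cycle of length 1. Those of length 2 and 3 are (0,0) and ±(1,1,1). Those of length 4 are (a,b,−a,−b) with ab = 0 and (a,b,a,b) with ab = 2. A cycle of length 4 is irreducible exactly when a, b ≠ ±1. This is a direct computation; see [M3, §2.3].

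**(F2)** A nonstandard irreducible cycle has no term in {0, ±1}. Indeed m ≥ 4, so a term ±1 gives a chord. If $c_i=0$, then $[v_{i-1},v_{i+2}]=-1$. This forces m = 4, and the cycle is standard by (F1).

**(F3)** Suppose that R carries an absolute value and all $|c_i|\ge2$. By (1) and induction, $|K(c_1,\dots,c_n)|$ increases strictly with n, so it is nonzero. A cycle has $K(c_1,\dots,c_{m-1})=0$, so it has a term with $|c_i|<2$ (compare [CH]).

**(F4)** Suppose that 2 ≠ 0 and 2R = {0,2}. Then 4 = 0 and 1 + 2R = {±1}. So two vectors are adjacent if and only if they are adjacent modulo 2R, and ℓ(R) = ℓ(R/2R).

**(F5)** Over an infinite domain, finitely many nonconstant polynomials f can be given values other than ±1 simultaneously. This holds because $\prod(f^2-1)$ is a nonzero polynomial.

**Lemma 1.** *R is elementary if and only if all its irreducible cycles are standard.*

*Proof.* One direction is (F2). For the other, take a cycle with no term in {0, ±1} and extend it periodically. Let d ≥ 2 be minimal such that $[v_i,v_{i+d}]=\pm1$ for some i. It exists because $v_{m+1}=\pm v_1$, and d ≥ 3 because no term is ±1. Then $v_i,\dots,v_{i+d}$ is a chordless polygon of length at least 4. It has the consecutive nonzero terms $c_{i+1},c_{i+2}$, so its cycle is not standard. ∎

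Let $G_R$ be the group with generators s and τ(x), x ∈ R, and relations

$$\tau(x)\tau(y)=\tau(x+y),\qquad s^2=1,\qquad(\tau(1)s)^3=1 .$$

It maps to $SL_2(R)/\{\pm\mathrm{Id}\}$ by $\tau(x)\mapsto\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $s\mapsto\eta(0)$. The element $e(c)=\tau(c)s$ maps to η(c). The next statement and its proof are in the spirit of Cohn's theory of rings universal for $GE_2$ [Co]; see also [H].

**Proposition 2.** *R is elementary if and only if R is a domain, $R^\times=\{\pm1\}$, and $G_R\to SL_2(R)/\{\pm\mathrm{Id}\}$ is injective.*

*Proof.* Let R be elementary. The cycles (a,b,−a,−b) with ab = 0 show that R is a domain. For a unit u, the matrix $\eta(u)\eta(u^{-1})$ has trace −1, so its cube is Id. Hence u = ±1.

In $G_R$ we have

$$e(a)e(0)e(b)=e(a+b),\qquad e(a)e(\pm1)e(b)=e(a\mp1)e(b\mp1),$$

and every element is a product of elements e(c). Suppose that $e(c_1)\cdots e(c_m)$ is a nontrivial element of the kernel with m minimal. Then $(c_i)$ is a cycle, and m ≥ 3 by (F1). After conjugating, $c_2\in\{0,\pm1\}$. The word can then be shortened, a contradiction.

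Conversely, assume the three conditions. The prime ring k is ℤ, $\mathbb F_2$ or $\mathbb F_3$. The group $G_R$ is the amalgamated product of (R,+) and $G_k$ over (k,+).

Suppose that a cycle has no term in {0, ±1}. Terms in k can occur only if k = ℤ, and they then have absolute value at least 2. By (F3) we may rotate so that $c_1\notin k$. Now $e(c_1)\cdots e(c_m)$ is an alternating product of elements τ(c) with c ∉ k and elements $s\,e(d_1)\cdots e(d_r)\in G_k$ with r ≥ 0. The matrix of the latter has lower left entry $\pm K(d_1,\dots,d_r)\neq0$, so that element is not in τ(k). By the normal form theorem for amalgamated products, the product is nontrivial. This contradicts injectivity. ∎

## 3. Domains

**Proposition 3.** *If an infinite domain R has a unit u ≠ ±1, then ℓ(R) = ∞.*

*Proof.* We use the familiar alternating rescaling by a unit (compare [M4, §3.1]). Define $v_0,\dots,v_{k+1}$ by (1), with indeterminates $c_1,\dots,c_k$. Put $u_i=u^{(-1)^i}$ and

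$$v'_0=u_0v_0+v_1,\qquad v_i'=u_iv_i\ \ (1\le i\le k),\qquad v'_{k+1}=u_{k+1}v_{k+1}-v_k .$$

Then $v_0,\dots,v_{k+1},v'_{k+1},\dots,v'_0$ is a (2k+4)-gon.

We have $[v_i',v_i]=0$ for 1 ≤ i ≤ k, and $[v_i',v_j]=\pm u_i\ne\pm1$ for |i−j| = 1. Every other nonconsecutive pair has indices with |i−j| ≥ 2. By (2), its determinant is a polynomial of degree |i−j| − 1 ≥ 1. By (F5), some specialization is chordless. ∎

**Proposition 4.** *If R is a domain with $R^\times=\{\pm1\}$ that is not elementary, then ℓ(R) = ∞.*

*Proof.* By Lemma 1 there is a nonstandard irreducible cycle. Let $(v_i)$ be its polygon.

No determinant $[v_i,v_j]$ with i ≠ j vanishes. Otherwise $v_j$ is a unit multiple of $v_i$, so $v_j=\pm v_i$ and $v_i$ is adjacent to $v_{j-1}$. This forces j = i+2. Then $c_{i+1}=0$, contrary to (F2).

Using $SL_2(R)$ and sign changes, write the polygon as $(1,0),w_0,\dots,w_n$, where n ≥ 2 and

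$$w_j=(a_j,b_j),\qquad w_0=(0,1),\qquad w_n=(c,1).$$

Up to sign, c is any term we choose. We have c ∉ {0, ±1}, and $b_j\notin\{0,\pm1\}$ for 0 < j < n. Call these indices j *interior*. The vectors $w_i,w_j$ are adjacent exactly when |i−j| = 1.

**Characteristic 0.** This construction is modelled on Cuntz's example over ℤ[i]. By (F2) and (F3) we may assume c ∉ ℤ. The vectors $y_t=(t,1)$ and $y'_t=(c+t,1)$, t ∈ ℤ, form two disjoint induced paths with no edges between them.

Since $b_j\ne0$, an interior $w_j$ is adjacent to only finitely many of these vectors. Choose M ≥ 1 such that no interior $w_j$ is adjacent to $y_t$ or $y'_t$ with |t| ≥ M. The graph induced on

$$X=\{w_0,\dots,w_n\}\cup\{y_t,y_t':|t|\le M\}$$

is connected. Let $P^+$ be a shortest path in X from $y_M$ to $y'_M$. Let $P^-$ be a shortest path in X from $y'_{-M}$ to $y_{-M}$. Both are induced paths.

Let T(a,b) = (a+b,b). Then $[w_i,T^Nw_j]=[w_i,w_j]-Nb_ib_j$, which differs from ±1 for all i, j once N is large. For all large N, the sequence

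$$P^+,\quad y'_{M+1},\dots,y'_{N-M-1},\quad T^NP^-,\quad y_{N-M-1},\dots,y_{M+1}$$

is therefore a chordless polygon. Its length tends to infinity with N.

**Characteristic p.** Translation by integers now has finite order. We instead glue Frobenius twists of the path $(w_j)$ along the edges of a cube.

Nonzero elements of R that are algebraic over $\mathbb F_p$ are units. So c and the interior $b_j$ are transcendental. Let E be the field generated by all $a_j,b_j$, and put $x_j=a_j/b_j$. We make three choices.

First, a transcendental z ∈ E is not a $p^e$-th power in E when e is large. To see this, extend z to a transcendence basis. The field E has finite degree over the corresponding rational function field, while a $p^e$-th root of z has degree $p^e$ over it. So we can choose a power M of p such that the subfield $L=\{z^M:z\in E\}$ contains no transcendental member of the finite list

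$$c,\qquad b_j,\qquad x_i-x_j\pm\frac1{b_ib_j}\qquad(0\le i,j\le n).$$

Second, let Y be the set of y ∈ L such that $x_i-x_j-y/b_h\in L$ for some i, j and some interior h. Since $b_h\notin L$, each triple (i,j,h) contributes at most one y. So Y is finite.

Third, choose a power Q ≥ M of p such that $\pm b_h^{-e}\notin Y$ for all e ≥ Q and all interior h. Put $\varphi(z)=z^Q$. Then φ(E) ⊆ L.

Fix k ≥ 2. Let $\mathcal J$ be the set of tuples $J=(j_1,\dots,j_k)\in\{0,\dots,n\}^k$ with at most one interior coordinate. Put

$$W_J=\prod_{r=1}^k\varphi^r(b_{j_r})\cdot\Big(\sum_{r=1}^k\varphi^r(x_{j_r}),\ 1\Big)\in R^2 .$$

*Claim. $W_I$ and $W_J$ are adjacent if and only if I and J differ in exactly one coordinate, and there by 1.*

Put $\alpha_r=x_{i_r}-x_{j_r}$ and $\beta_r=1/(b_{i_r}b_{j_r})$. For ε = ±1, the equation $[W_I,W_J]=\varepsilon$ reads

$$\sum_r\varphi^r(\alpha_r)=\varepsilon\prod_r\varphi^r(\beta_r).\tag{3}$$

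If neither $i_r$ nor $j_r$ is interior, then $\alpha_r\in\{0,\pm c\}$ and $\beta_r=1$. There are two cases.

*Case 1: there is an s such that neither tuple has an interior coordinate outside position s.* Then (3) says $\sum_r\varphi^r(f_r)=0$, where $f_s=\alpha_s-\varepsilon\beta_s$ and $f_r=\alpha_r$ for r ≠ s.

Suppose that this holds and some $f_r$ is transcendental. Take the least such r. The earlier summands lie in a finite subfield of E, hence in $\varphi^{r+1}(E)$. The later summands also lie in $\varphi^{r+1}(E)$. Thus $f_r\in\varphi(E)\subseteq L$, contrary to the choice of M.

It follows that $f_r=0$ for r ≠ s, and then $f_s=0$. So (3) is equivalent to $i_r=j_r$ for r ≠ s together with $[w_{i_s},w_{j_s}]=\varepsilon$. This proves the claim in Case 1.

*Case 2: the two tuples have interior coordinates in different positions s < t.* They then differ in two coordinates, so we must rule out (3). Here $\beta_s=1/b_h$ and $\beta_t=1/b_{h'}$ with h, h′ interior. The right side of (3) is $\varepsilon\varphi^s(\beta_s)\varphi^t(\beta_t)$.

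Assume (3). If $\alpha_r\neq0$ for some r < s, the least such r gives ±c ∈ φ(E), which is false. So we may cancel $\varphi^s$ and obtain

$$\alpha_s-y/b_h\in\varphi(E)\subseteq L,\qquad\text{where } y=\varepsilon\, b_{h'}^{-Q^{t-s}}\in L .$$

Then y ∈ Y, contrary to the choice of Q. This proves the claim.

Since n ≥ 2, the claim says that adjacency on $\mathcal J$ is the graph of the k-cube with every edge subdivided into n edges. Every circuit of this subdivided graph is chordless. The k-cube has a circuit of length 2k, so R has a chordless 2kn-gon. As k is arbitrary, ℓ(R) = ∞. ∎

## 4. Zero divisors and the proof of Theorem A

Call a subset of R *orthogonal* if any two distinct elements of it have product 0. The next lemma is essentially due to Beck [B]. We include a proof.

**Lemma 5.** *Let R be infinite, with orthogonal subsets of bounded size. Then there are a prime ideal 𝔭 and an element b ∉ 𝔭 such that R/𝔭 is infinite and b𝔭 = 0.*

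*Proof.* We first show that the nilradical 𝔑 is finite. Let V be an ideal with V² = 0 of maximal size. It is finite, so A = 𝔑 ∩ Ann V has finite index in 𝔑. By maximality, every y ∈ A with y² = 0 lies in V.

If x ∈ A and $x^n=0$ with n ≥ 4, then $x^{n-2}\in V$, so $x^{n-1}=0$. Hence x³ = 0 and x² ∈ V for all x ∈ A. For x, y ∈ A we get (xy)² = 0, so xy ∈ V. Thus every x ∈ A annihilates a subgroup of finite index in A. If A were infinite, we could choose an infinite orthogonal subset inductively. So 𝔑 is finite.

Let $e_1,\dots,e_d$ be a largest family of pairwise orthogonal non-nilpotent elements. The members of such a family are automatically distinct. Put $\mathfrak p_i=\{y:ye_i\in\mathfrak N\}$, so that $e_i\notin\mathfrak p_i$.

The ideal $\mathfrak p_i$ is prime. If $yz\in\mathfrak p_i$ and $y,z\notin\mathfrak p_i$, we could replace $e_i$ by high powers of $ye_i$ and $ze_i$ and enlarge the family. Also $\bigcap\mathfrak p_i=\mathfrak N$. For a non-nilpotent y in the intersection, high powers of $y,e_1,\dots,e_d$ would form a larger family.

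So some $R/\mathfrak p_i$ is infinite. The ideal Ann 𝔑 has finite index, so it contains some $f\notin\mathfrak p_i$. Take $\mathfrak p=\mathfrak p_i$ and $b=fe_i$. ∎

**Proposition 6.** *If R has arbitrarily large orthogonal subsets, then ℓ(R) = ∞.*

*Proof.* Let m ≥ 6 be divisible by 3. Let $(w_h)_{h\in\mathbb Z/m}$ run periodically through the pairwise adjacent vectors (1,0), (0,1), (1,1). We perturb this polygon to remove its chords.

For each pair r = {i,j} of distinct nonconsecutive indices, let $z_r$ be one of the three vectors that differs from $w_i$ and $w_j$. It occurs in both open arcs between i and j, say at s in one and at t in the other. Let $\chi_r$ be the indicator function of the open arc between s and t that contains i. Then $\chi_r(j)=0$.

For distinct elements $x_r$ of an orthogonal set, put

$$v_h=w_h+\sum_r x_r\,\chi_r(h)\,[z_r,w_h]\,z_r .$$

Since $x_rx_{r'}[z_r,z_{r'}]=0$ for all r and r′,

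$$[v_g,v_h]=[w_g,w_h]+\sum_r x_r\big(\chi_r(g)-\chi_r(h)\big)[z_r,w_g][z_r,w_h].$$

If g, h are consecutive and $\chi_r(g)\neq\chi_r(h)$, then $w_g$ or $w_h$ equals $z_r$. So the sum vanishes for consecutive indices, and $(v_h)$ is an m-gon. If {g,h} = r, the coefficient of $x_r$ is ±1.

Let D be the number of pairs r. Choose the $x_r$ independently and uniformly from D disjoint subsets, each of size 2D+1, of one orthogonal set. Each pair is a chord with probability at most 2/(2D+1). Hence some choice has no chord. ∎

**Proposition 7.** *Let 𝔭 be a prime ideal with R/𝔭 infinite. Suppose that ab = 0, where a ∈ 𝔭 ∖ {0, 2, −2} and b ∉ 𝔭. Then ℓ(R) = ∞.*

*Proof.* For k ≥ 2, define $v_0,\dots,v_{k+1}$ by (1) with

$$(c_1,\dots,c_k)=(1,2,\dots,2,1)+b\,(t_1,\dots,t_k).$$

By (2) and (F5), we can choose the $t_i\in R$ so that $[v_i,v_j]\not\equiv\pm1\pmod{\mathfrak p}$ whenever |i−j| ≥ 2.

Modulo b, the elements $[v_0,v_j]$ for 0 ≤ j ≤ k+1 are 0, 1, …, 1, 0. Put $v_i'=v_i+av_0$ for 1 ≤ i ≤ k. Since ab = 0, we have $[v_i',v_j']=[v_i,v_j]$ and

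$$[v_i',v_j]=\begin{cases}[v_i,v_j]+a,&1\le j\le k,\\ [v_i,v_j],&j\in\{0,k+1\}.\end{cases}$$

So $v_0,v_1,\dots,v_{k+1},v'_k,\dots,v'_1$ is a (2k+2)-gon.

Reduction modulo 𝔭 excludes chords whose indices are equal or differ by at least 2. The remaining nonconsecutive pairs have determinant ±1 + a, up to sign. This differs from ±1 because a ∉ {0, ±2}. ∎

**Proof of Theorem A.** Let R be infinite with ℓ(R) < ∞. If R is a domain, it is elementary by Propositions 3 and 4.

Suppose that R is not a domain. Proposition 6 and Lemma 5 give 𝔭 and b, and 𝔭 ≠ 0. By Proposition 7, 𝔭 ⊆ {0, 2, −2}. Hence 𝔭 = 2R, and this ideal has two or three elements.

If |𝔭| = 2, then (F4) gives ℓ(R/2R) < ∞. The infinite domain R/2R is therefore elementary, and R is of type (b).

If |𝔭| = 3, then 6 = 0. So $R\cong\mathbb F_3\times D$, where D = R/𝔭 is an infinite domain of characteristic 2. Proposition 7, with a = (1,0) and b = (0,1), gives arbitrarily long chordless polygons over $\mathbb F_2\times D$. The $\mathbb F_2$-components of their vertices are among (1,0), (0,1), (1,1). Read these as vectors over $\mathbb F_3$. Over either product ring, two such vertices are adjacent exactly when their first components differ and their D-components are adjacent. Hence ℓ(R) = ∞, a contradiction.

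It remains to verify the lists. In case (a), use Lemma 1. In case (b), ℓ(R) = 4 by (F4). In either family of length 4 in (F1) we have ab ∈ 2R. Since R/2R is a domain, a or b lies in {0,2}, and this gives the stated list. Each (2,b,2,b) is a cycle because 2b ∈ {0,2}.

The three cases are exclusive, since (a) and (b) give ℓ(R) = 4 and elementary rings are domains. ∎

## 5. Finite rings

Put ν(R) = |R|/ω(R). We start from a field, and then adjoin field factors and nilpotent ideals one at a time.

**Lemma 8.** *If q ≥ 4, then $\ell(\mathbb F_q)\ge\nu(\mathbb F_q)+2>4$.*

*Proof.* This follows from [M4], but there is a short direct argument. Write $\omega=\omega(\mathbb F_q)$ and consider adjacency on nonzero vectors modulo sign. Every vertex has q neighbours. Two distinct vertices have at most ω common neighbours.

Take a longest induced path $v_1,\dots,v_k$. The path (1,0), (0,1), (−1,c) with c ∉ {0, ±1} shows that k ≥ 3. Every neighbour y of $v_k$ is adjacent to some $v_j$ with j < k. For $y=v_{k-1}$ take j = k−2, and otherwise use maximality. Let j(y) be the largest such j.

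Each value of j(y) is taken at most ω times. So some y has k − j(y) ≥ q/ω > 2. Then $y\ne v_{k-1}$, and $v_{j(y)},\dots,v_k,y$ is a chordless polygon of length at least q/ω + 2. ∎

In the next two lemmas, the given m-gon has $[v_i,v_{i+1}]=\varepsilon_i$ for fixed integers $\varepsilon_i=\pm1$.

**Lemma 9.** *Let A have a chordless m-gon and let $F=\mathbb F_q$. Assume that 2 ≠ 0 in A or 2 = 0 in F. Then A × F has a chordless polygon with a term whose F-component is nonzero. Its length is qm if q ≥ 3, and 2m − 2 if q = 2.*

*Proof.* Vertices $(v_i,y)$ and $(v_j,y')$ can be adjacent only if i and j are consecutive. By the assumption on 2, $(v_i,y)$ and $(v_{i+1},y')$ are adjacent exactly when $[y,y']=\varepsilon_i$.

*Let q = 2.* The nonzero vectors α, β, γ of F² are adjacent exactly when they are distinct. Put $(y_i,y_i')=(\alpha,\beta)$ for even i and $(y_i,y_i')=(\beta,\alpha)$ for odd i. Then

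$$(v_1,\gamma),(v_2,y_2),\dots,(v_{m-1},y_{m-1}),(v_m,\gamma),(v_{m-1},y'_{m-1}),\dots,(v_2,y_2')$$

is a chordless polygon. The term at its first vertex has F-component 1.

*Let q ≥ 3.* Choose $b_1,\dots,b_{m-1}\in F^\times$ with

$$\rho:=\varepsilon_{m-1}/b_{m-1}+\varepsilon_0/b_1\ne0.$$

Put $d_1=0$, $d_{i+1}=d_i-\varepsilon_i/(b_ib_{i+1})$ and $\delta=d_{m-1}$. For ξ ∈ F and 1 ≤ i ≤ m−1, let $y_i(\xi)=b_i\cdot(\xi+d_i,1)$. Then

$$[y_i(\xi),y_{i+1}(\xi')]=\varepsilon_i+b_ib_{i+1}(\xi-\xi').$$

So the vertices $(v_i,y_i(\xi))$ form q induced paths, indexed by ξ, with no edges between them.

Choose a q-cycle σ on F with σ(ξ) ≠ ξ + δ for all ξ. If δ = 0, any q-cycle works. If δ ≠ 0 and q is prime, take σ(ξ) = ξ − δ. Otherwise the subgroup generated by δ has at least two cosets, and we list F by visiting these cosets in rotation.

For each ξ, consider the equations in $z=(z_1,z_2)$

$$[y_{m-1}(\xi),z]=\varepsilon_{m-1},\qquad[z,y_1(\sigma\xi)]=\varepsilon_0 .$$

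They are equivalent to $(\xi+\delta-\sigma\xi)z_2=\rho$ and $z_1=\sigma(\xi)z_2+\varepsilon_0/b_1$. So they have a solution z(ξ) with $z_2\neq0$.

Since $z_2\ne0$, both $[y_{m-1}(\xi'),z(\xi)]$ and $[z(\xi),y_1(\xi')]$ are injective functions of ξ′. Hence $(v_0,z(\xi))$ is adjacent only to the end of path ξ and the start of path σξ. These q vertices join the paths into a chordless qm-gon. The term at $(v_0,z(\xi))$ has F-component $\pm b_1b_{m-1}(\xi+\delta-\sigma\xi)\ne0$. ∎

**Lemma 10.** *Let R be finite, 𝔪 a maximal ideal, and I ⊆ 𝔪 an ideal with 𝔪I = 0. Then N = ν(R)/ν(R/I) is a positive integer. If R/I has a chordless m-gon with a term outside 𝔪/I, then R has a chordless mN-gon with a term outside 𝔪.*

*Proof.* Since I² = 0, the set 1 + I is a group. Its intersection with {±1} has order ω(R)/ω(R/I). A set U of coset representatives for this intersection therefore has N elements. Let σ be an N-cycle on U.

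Lift the polygon to vectors $v_0,\dots,v_{m-1}\in R^2$, numbered so that $c=[v_{m-1},v_1]\notin\mathfrak m$. Rescale successively by elements of 1 + I so that $[v_i,v_{i+1}]=\varepsilon_i$ for 1 ≤ i ≤ m−2. Reduction modulo I shows that lifts can be adjacent only over consecutive indices.

For u ∈ U and 1 ≤ i ≤ m−1, put $v_i(u)=u^{(-1)^i}v_i$. Then $[v_i(u),v_{i+1}(u')]=\varepsilon_i(u/u')^{\pm1}$. So we obtain N induced paths with no edges between them.

For α, β ∈ I, the vector $z=v_0+\alpha v_{m-1}+\beta v_1$ satisfies

$$[v_{m-1}(u),z]=[v_{m-1}(u),v_0]+\beta c,\qquad[z,v_1(\sigma u)]=[v_0,v_1(\sigma u)]+\alpha c .$$

Since I is a vector space over R/𝔪, we have cI = I. So we can choose z = z(u) to make these determinants $\varepsilon_{m-1}$ and $\varepsilon_0$.

Replacing either path by another one multiplies the corresponding determinant by a unit other than ±1. Thus z(u) is adjacent only to the end of path u and the start of path σu. We obtain a chordless mN-gon. Its term at z(u) is congruent to ±c modulo I. ∎

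**Proof of Theorem B.** Write $R=B_1\times\dots\times B_s$ with the $B_j$ local, listing first the factors of odd residue characteristic.

For a finite local ring (B, 𝔫), Lemma 10 applies to each map $B/\mathfrak n^{j+1}\to B/\mathfrak n^j$ with j ≥ 1. It also applies to the product of this map with the identity of a finite ring A. It preserves the inequality "length ≥ ν + 2", because length and ν are both multiplied by N ≥ 1.

Let F be the residue field of $B_1$.

- If |F| ≥ 4, the polygon of Lemma 8 has nonzero terms by (F2). Lifting it proves the bound for $B_1$.
- If |F| ≤ 3, lift the triangle, whose terms are ±1 and whose length is 3 ≥ ν(F) + 1. With $N=\nu(B_1)/\nu(F)$, we get length $3N\ge\nu(B_1)+N$. This suffices if N ≥ 2. If N = 1, then $\nu(B_1)+2\le4\le\ell(B_1)$.

Now suppose that $A=B_1\times\dots\times B_{j-1}$ has a chordless m-gon with m ≥ ν(A) + 2. Let $F=\mathbb F_q$ be the residue field of $B_j$. By our ordering, Lemma 9 applies and ν(A × F) = qν(A). The resulting polygon has length at least qν(A) + 2, and it has a term with nonzero F-component. Lemma 10 lifts it to $A\times B_j$. The bound follows by induction.

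For sharpness, let $R=\mathbb F_2^{\,n}$. Vectors v, w with components $v^{(r)},w^{(r)}\in\mathbb F_2^2$ are adjacent exactly when $\prod_r[v^{(r)},w^{(r)}]=1$. This product is a bilinear form in the tensors $\bigotimes_r v^{(r)}$ and $\bigotimes_r w^{(r)}$. So the adjacency matrix of a chordless m-gon has rank at most $2^n$ over $\mathbb F_2$. Its kernel is defined by $x_{i+1}=x_{i-1}$ and has dimension at most 2. Hence $m\le2^n+2$.

Finally, (F4) gives $\ell(\mathbb Z/4\times\mathbb F_2^{\,n})=\ell(\mathbb F_2^{\,n+1})=2^{n+1}+2$. ∎

The rank argument and the case q = 2 of Lemma 9 adapt ideas of Lovász, Nešetřil and Pultr on the product dimension of paths and cycles [LNP].

**Proof of Proposition D.** We use the standard second moment count for point–line incidences. The stated bound exceeds 4, so consider a chordless m-gon with m ≥ 5. Its vertices have distinct sets of neighbours, so they are distinct up to sign. The set S of its vertices and their negatives therefore has $s=\omega(\mathbb F_q)\,m$ elements.

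For $y\in\mathbb F_q^2$, let d(y) be the number of x ∈ S with [x,y] = 1. Distinct vectors x define distinct affine lines, so $\sum d(y)=qs$ and $\sum d(y)^2\le qs+s^2$. Hence

$$\sum_y\big(d(y)-s/q\big)^2\le qs .$$

For y ∈ S we have d(y) = 2. So (s/q − 2)² ≤ q, and $s\le q^{3/2}+2q$. ∎

## 6. Proof of Corollary C

**(1)** By Theorem B, a finite ring with ℓ(R) = 4 has ν(R) ≤ 2. So it is $\mathbb F_2$, $\mathbb F_3$ or ℤ/4. The first two are elementary and the third is of type (b). All rings of these types have ℓ = 4 by Lemma 1 and (F4), and Theorem A gives the converse for infinite rings. If 4 < ℓ(R) ≤ B, then R is finite by Theorem A, and |R| ≤ 2B − 4 by Theorem B.

**(2)** By Theorem A, we must decide when R is elementary. Suppose that it is, so that $R^\times=\{\pm1\}$.

Let A be a finitely generated subring of R. Its normalization is a ring $\mathcal O_S$ of S-integers in a number field and is a finite A-module. So $n\mathcal O_S\subseteq A$ for some integer n ≥ 1. As $\mathcal O_S/n\mathcal O_S$ is finite, every unit of $\mathcal O_S$ has a positive power in $A^\times$. By Dirichlet's S-unit theorem, $\mathcal O_S$ is ℤ or the ring of integers of an imaginary quadratic field. This holds for every A, so R is ℤ or an imaginary quadratic order.

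The ring ℤ is elementary by (F3). Let R be an order of discriminant Δ < 0. Its nonreal elements have integer norm at least |Δ|/4.

If Δ < −12, the only elements with |x| < 2 are 0 and ±1. So R is elementary by (F3).

Otherwise Δ ∈ {−3, −4, −7, −8, −11, −12}, and R contains a nonreal x with $x\bar x\in\{1,2,3\}$. The matrix $\eta(x)\eta(\bar x)$ has trace $x\bar x-2\in\{-1,0,1\}$, so it has finite order. A suitable repetition of $(x,\bar x)$ is then a cycle with no term in {0, ±1}, and R is not elementary.

**(3)** The ring A[X] is infinite and never of type (b). If ℓ(A[X]) < ∞, then A[X] is elementary, and so is its subring A.

Conversely, let A be elementary, hence a domain. If A is infinite, a cycle over A[X] with no term in {0, ±1} would specialize to such a cycle over A. So A[X] is elementary. If A is finite, it is $\mathbb F_2$ or $\mathbb F_3$. Then A[X] is elementary by (F3) with $|f|=2^{\deg f}$.

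**(4)** For transcendental α, apply (3) with A = ℤ. For algebraic α, apply (2). When α is an imaginary quadratic integer, ℤ[α] has discriminant −4(Im α)². ∎
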